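# A short proof that the information metric on the instanton collar is asymptotically hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groisser and Murray proved that the information metric on the moduli space of charge-one instantons over a definite 4-manifold is asymptotic, in Donaldson's collar, to $\frac{128\pi^2}{5}\lambda^{-2}(d\lambda^2+g)$. We give a short proof. It uses no curvature decay estimate and none of the earlier estimates for the tangent spaces of the collar or for the differential of the collar map.

## 1. Introduction

### The theorem

Let $(M,g)$ be a closed, oriented, simply connected Riemannian 4-manifold with positive-definite intersection form. Let $P$ be the $SU(2)$-bundle of instanton number 1, and let $\mathcal M$ be its moduli space of self-dual connections. As in [GM], the metric $g$ is chosen so that the irreducible part of $\mathcal M$ is cut out transversally. That part is then a 5-manifold with
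$$T_{[A]}\mathcal M=\ker d_A^-/\operatorname{im}d_A,$$
where $d_A^-\eta$ is the anti-self-dual part of $d_A\eta$.

The energy density $e_A=|F_A|^2\,d\mathrm{vol}$ has mass $8\pi^2$. For any $\eta\in\Omega^1(\operatorname{ad}P)$ put
$$S_A\eta=2\big\langle F_A/|F_A|,\;d_A\eta\big\rangle,$$
with $S_A\eta=0$ where $F_A=0$. The derivative of $e_A$ in the direction $\eta$ is $\dot e=|F_A|\,S_A\eta\;d\mathrm{vol}$. The *information metric* is
$$\mathbf g(\eta,\eta)=\int_M(\dot e/e_A)^2\,e_A=\|S_A\eta\|_2^2 .$$
Neither $e_A$ nor $\|S_A\eta\|_2$ changes when $g$ is rescaled.

Let $I$ be the standard instanton on $\mathbb R^4$, with $|F_I|^2=\rho:=48(1+|y|^2)^{-4}$. We recall Donaldson's scale and centre [D]. Fix a smooth, nonincreasing, compactly supported function $\beta:[0,\infty)\to[0,1]$ equal to 1 near 0. Dilate it so that $\int\beta(|y|)\rho\,dy=4\pi^2$; this normalisation gives $I$ scale 1. Put
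$$E_A(s,x)=\int_M\beta\big(\operatorname{dist}(x,\cdot)/s\big)\,e_A .$$
The scale $\lambda(A)$ is the least $s$ for which $E_A(s,x)=4\pi^2$ for some $x$. When $\lambda(A)$ is small, this $x$ is unique and is called the centre $p(A)$. The centre maximises $E_A(\lambda(A),\cdot)$, so
$$E_A=4\pi^2,\qquad \partial_xE_A=0\qquad\text{at }\Psi(A):=(\lambda(A),p(A)).\tag{1}$$
For small $\lambda_0$, the map $\Psi$ is Donaldson's diffeomorphism from the collar $\{\lambda\le\lambda_0\}\subset\mathcal M$ onto $(0,\lambda_0]\times M$. Set
$$\kappa^2=\frac{128\pi^2}{5},\qquad \mathbf g_{\rm hyp}=\kappa^2\,\frac{d\lambda^2+g}{\lambda^2}.$$

**Theorem** (Groisser–Murray [GM, Theorem 3.1]). *For every $\varepsilon>0$ there is $\lambda_0>0$ such that*
$$\big|(\Psi^{-1})^*\mathbf g(X,X)-\mathbf g_{\rm hyp}(X,X)\big|\le\varepsilon\,\mathbf g_{\rm hyp}(X,X)\tag{2}$$
*for every tangent vector $X$ to $(0,\lambda_0]\times M$. In particular, for small $\lambda_0$ the metric $\mathbf g$ is nondegenerate on the collar, and the collar is complete for its distance function.*

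### Previous work

Hitchin [H] introduced this metric on instanton moduli spaces. He observed that for the round $S^4$, conformal invariance makes it hyperbolic. Blau, Narain and Thompson [BNT] later studied first-order perturbations of that case.

The only proof of the general theorem that I know is the one in [GM]. It approximates tangent vectors by forms $\iota_ZF_A$, where the vector field $Z$ is cut off at a fixed distance $r_0$ from the centre. It must therefore control the whole neck $\lambda\ll r\le r_0$. Besides its own interior and exterior estimates, it imports four results:

- the sharp pointwise decay of $F_A$ [GP2];
- the isomorphism between the approximate and true tangent spaces [GP1, §5];
- a bound for the derivative of the error in that approximation [G1, Proposition 5.1];
- the comparison of that isomorphism with $d\Psi$ [GP1, Proposition 5.2], [G2, Proposition 1.1].

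### What is new

The proof is new; the statement is not. It neither uses nor reproves any of those four results. It rests on three observations.

1. The scale and centre are functions of the energy density. So $d\Psi(\eta)$ is an integral of $S_A\eta$ over a ball of radius comparable to $\lambda$, and needs no error analysis of its own (Lemma 2).
2. Since $|S_A\eta|\le2|d_A\eta|$, a correction term $\xi$ only needs a bound on $\|d_A\xi\|_2$. Stokes' theorem reduces this to a bound on $\|\xi\|_2$ (Lemma 3).
3. The resulting estimate allows us to cut off the deformations of the *standard* instanton at radius $R\lambda$, with error $O(1/R)$. After rescaling, all comparisons take place on a fixed ball, and no estimate on the neck is needed.

Several ingredients are borrowed. The forms $\iota_ZF$ come from [D] and [GP1]. Cutting off and correcting is the linear part of the usual gluing method [T], [DK, §7.2], and inequality (5) is a standard estimate from that theory, which we prove in full. Observation 1 is the idea behind the Cramér–Rao inequality [R]. The unit vector $u$ in Lemma 1 appears in [BNT, §2.4].

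## 2. Blowing up

Suppose the theorem fails. Then there are $\varepsilon>0$ and instantons $A_n$, with scales $\lambda_n\to0$ and centres $p_n\to p$, such that (2) fails for some vector at each $\Psi(A_n)$. We fix this sequence and pass to subsequences freely.

Put $g_n=\lambda_n^{-2}g$. Using an oriented orthonormal frame at $p_n$, identify $y\in\mathbb R^4$ with $\exp_{p_n}(\lambda_ny)$. Each ball $B_R=\{|y|<R\}$ is then a subset of $M$ for large $n$, and $g_n$ converges to the Euclidean metric in $C^\infty_{\rm loc}(\mathbb R^4)$.

We use three classical compactness facts, which already underlie the construction of $\Psi$. None of them concerns tangent vectors to $\mathcal M$ or gives a rate of convergence.

- **(F1) Bubbling** ([D, Theorem 16], [FU, Chapter 8]). Along a subsequence and in suitable gauges, $A_n\to I$ in $C^\infty_{\rm loc}(\mathbb R^4)$.
- **(F2) Small-energy regularity** ([U1]). There are $\varepsilon_0,C>0$ with the following property. If a self-dual connection has energy at most $\varepsilon_0$ on a small ball in $(M,g)$ of radius $r$, then its curvature at the centre is at most $Cr^{-2}$.
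- **(F3) Small-energy compactness** ([U2], [DK, §4.4]). Suppose a sequence of self-dual connections has energy tending to 0 on each compact subset of an open set $U$. Then a subsequence converges modulo gauge, in $C^\infty_{\rm loc}(U)$, to a flat connection.

Write $F_n,d_n,S_n$ for $F_{A_n},d_{A_n},S_{A_n}$. The index $n=\infty$ refers to $I$ on Euclidean $\mathbb R^4$. **Norms, adjoints and integrals use $g_n$ unless stated otherwise.** Constants $C$ are independent of $n$, and of the parameters $v$ and $R$ used in Sections 3 and 4.

The connections $A_n$ and $I$ have the same total energy. By (F1), the energy of $A_n$ outside a large ball $B_L$ is therefore as small as we like for large $n$. Apply (F2) to $g_n$-unit balls centred outside $B_{L+1}$, and (F1) inside $B_{L+1}$. This gives
$$\sup_M|F_n|\le C.\tag{3}$$
The energy also tends to 0 on compact subsets of $M\setminus\{p\}$, which is simply connected. By (F3) we may assume that, in a second choice of gauges, $A_n$ converges to the product connection in $C^\infty_{\rm loc}(M\setminus\{p\},g)$.

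Finally, use coordinates $\theta=(s,x)\in\mathbb R_+\times\mathbb R^4$ for the point $(\lambda_ns,\exp_{p_n}(\lambda_nx))$ of $\mathbb R_+\times M$. Then $\Psi(A_n)$ is $\theta_0=(1,0)$. At this point
$$\mathbf g_{\rm hyp}(X,X)=\kappa^2|X|^2,\qquad X\in\mathbb R^5 .$$

## 3. Three lemmas

### The model

Let $I_\theta$ be the pull-back of $I$ by $y\mapsto(y-x)/s$. It is self-dual, with density
$$\rho_\theta=48s^4\,(s^2+|y-x|^2)^{-4}.$$
For $v=(v_0,v')\in\mathbb R\times\mathbb R^4$, let $\partial_v$ denote the $\theta$-derivative at $\theta_0$ in the direction $v$. Put
$$Z=v_0y+v',\qquad \alpha_v=-\iota_ZF_I .$$
Then $\alpha_v$ is linear in $v$, and $|\alpha_v|\le C|v|(1+|y|)^{-3}$.

**Lemma 1.** *We have $d_\infty^-\alpha_v=0$ and $|F_I|\,S_\infty\alpha_v=\partial_v\rho_\theta$. Moreover,*
$$|S_\infty\alpha_v|\le C|v|(1+|y|)^{-4},\qquad\|S_\infty\alpha_v\|_2=\kappa|v|.$$

*Proof.* By Cartan's formula, $\partial_vI_\theta=-\mathcal L_ZI=\alpha_v-d_I(\iota_ZI)$. So, up to an infinitesimal gauge transformation, $\alpha_v$ is the derivative of the self-dual family $I_\theta$. This gives the first two claims.

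Differentiating $\rho_\theta$ gives
$$S_\infty\alpha_v=4\,(v\cdot u)\sqrt\rho,\qquad u(y)=\frac{(|y|^2-1,\;2y)}{1+|y|^2}\in S^4,$$
and the pointwise bound follows. The map $u$ is inverse stereographic projection, and it carries $\rho\,dy$ to the uniform measure of mass $8\pi^2$ on $S^4$. The mean of $(v\cdot u)^2$ over $S^4$ is $|v|^2/5$. Hence $\|S_\infty\alpha_v\|_2^2=16\cdot8\pi^2|v|^2/5=\kappa^2|v|^2$. ∎

### The differential of the collar map

**Lemma 2.** *For large $n$ and for $n=\infty$ there are $\mathbb R^5$-valued functions $w_n$, supported in one fixed ball, with $w_n\to w_\infty$ uniformly, such that the linear maps $D_n\eta=\int w_n\,S_n\eta$ satisfy*
$$D_n\eta=d\Psi(\eta)\quad\text{if }n<\infty\text{ and }d_n^-\eta=0,\qquad\qquad D_\infty\alpha_v=v .$$
*In particular, by Cauchy–Schwarz, every 1-form $\eta$ satisfies*
$$|D_n\eta|\le C\|S_n\eta\|_2\le 2C\|d_n\eta\|_2.\tag{4}$$

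*Proof.* Put $b_n(\theta,y)=\beta(\operatorname{dist}_{g_n}(x,y)/s)$ and $k_n=(b_n,\partial_xb_n)\in\mathbb R^5$. For $\theta$ near $\theta_0$, these functions of $y$ are supported in a fixed ball. The squared distance functions converge smoothly on compact sets and $\beta$ is constant near 0, so $k_n\to k_\infty$ smoothly.

For instantons $A$ near $A_n$, equations (1) read
$$\int k_n(\Psi(A),\cdot)\,e_A=(4\pi^2,0).$$
Differentiate at $A_n$ in a direction $\eta\in\ker d_n^-$:
$$J_n\,d\Psi(\eta)+\int k_n(\theta_0,\cdot)\,|F_n|\,S_n\eta=0,\qquad J_n:=\int\partial_\theta k_n(\theta_0,\cdot)\,|F_n|^2 .$$
In the model, scaling and symmetry give $\int k_\infty(\theta,\cdot)\rho_\theta=(4\pi^2,0)$ for all $\theta$. Differentiating this and using Lemma 1 gives
$$J_\infty v+\int k_\infty(\theta_0,\cdot)\,|F_I|\,S_\infty\alpha_v=0 .$$

By (F1), $J_n\to J_\infty$. The matrix $J_\infty$ is the Jacobian of $(E_I,\partial_xE_I)$ at $\theta_0$, and it is diagonal by radial symmetry. With primes denoting radial derivatives, its diagonal entries are
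$$\partial_sE_I=-\int|y|\,\beta'\rho\,dy>0,\qquad \partial_{x_i}^2E_I=-\frac14\int\beta'\rho'\,dy<0 .$$
The second formula is an integration by parts. So $J_n$ is invertible for large $n$, and we take $w_n=-J_n^{-1}k_n(\theta_0,\cdot)\,|F_n|$. ∎

### Correcting approximate tangent vectors

**Lemma 3.** *For large finite $n$, the operator $d_n^-:\Omega^1(\operatorname{ad}P)\to\Omega^2_-(\operatorname{ad}P)$ has a linear right inverse $Q_n$ with*
$$\|d_nQ_n\sigma\|_2\le C\big(\|\sigma\|_2+\|\sigma\|_{4/3}\big).$$

*Proof.* We first show that, for large $n$,
$$\|\phi\|_4\le C\|d_n^*\phi\|_2\qquad\text{for all }\phi\in\Omega^2_-(\operatorname{ad}P).\tag{5}$$
Both sides scale in the same way, so in proving (5) we use the fixed metric $g$.

Since $F_n^-=0$, the Weitzenböck formula on anti-self-dual forms [FU, Chapter 6] reads $2d_n^-d_n^*=\nabla_n^*\nabla_n+\mathcal R$, where $\mathcal R$ depends only on the curvature of $g$. With the Kato and Sobolev inequalities, this gives
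$$\|\phi\|_4+\|\nabla_n\phi\|_2\le C\big(\|d_n^*\phi\|_2+\|\phi\|_2\big).$$
If (5) fails, then along a subsequence there are $\phi_n$ with $\|\phi_n\|_2=1$ and $\|d_n^*\phi_n\|_2\to0$, and with $\|\phi_n\|_4$ and $\|\nabla_n\phi_n\|_2$ bounded.

Work in the gauges in which $A_n$ tends to the product connection away from $p$. By Rellich's theorem, a subsequence of $\phi_n$ converges in $L^2_{\rm loc}(M\setminus\{p\})$ to an anti-self-dual $\mathfrak{su}(2)$-valued form $\phi$ with $d^*\phi=0$ on $M\setminus\{p\}$. The $L^4$ bound gives $\int_{B(p,r)}|\phi_n|^2\le Cr^2$, so $\|\phi\|_2=1$.

There are cutoff functions vanishing on $B(p,r)$ and equal to 1 outside $B(p,2r)$ whose gradients are $O(r)$ in $L^2$. Hence $d^*\phi=0$ holds weakly on all of $M$. Thus $\phi$ is a nonzero harmonic anti-self-dual form. This contradicts the positivity of the intersection form and proves (5).

Return to the metric $g_n$. By (5), the self-adjoint elliptic operator $d_n^-d_n^*$ is injective, hence invertible. Put $\phi=(d_n^-d_n^*)^{-1}\sigma$ and $\xi=Q_n\sigma:=d_n^*\phi$. Then $d_n^-\xi=\sigma$, and
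$$\|\xi\|_2^2=\int\langle\phi,\sigma\rangle\le\|\phi\|_4\|\sigma\|_{4/3}\le C\|\xi\|_2\|\sigma\|_{4/3}.$$
So $\|\xi\|_2\le C\|\sigma\|_{4/3}$. Finally, Stokes' theorem and (3) give
$$\|d_n\xi\|_2^2-2\|d_n^-\xi\|_2^2=\int_M\langle d_n\xi\wedge d_n\xi\rangle=\int_M\langle\xi\wedge[F_n\wedge\xi]\rangle\le C\|\xi\|_2^2 .$$
The stated bound follows. ∎

## 4. Proof of the theorem

**Cut off.** Fix a smooth function $\chi:\mathbb R^4\to[0,1]$, equal to 1 on $B_1$ and supported in $B_2$. For $R\ge1$ put $\chi_R(y)=\chi(y/R)$ and $\gamma_v=\chi_R\alpha_v$.

The form $\tau=d\chi_R\wedge\alpha_v$ is supported in $B_{2R}$ and bounded by $C|v|R^{-4}$. Hence $\|\tau\|_2+\|\tau\|_{4/3}\le C|v|/R$. By Lemma 1, $d_\infty^-\gamma_v$ is the anti-self-dual part of $\tau$, and
$$\|S_\infty(\gamma_v-\alpha_v)\|_2\le2\|\tau\|_2+\|(1-\chi_R)S_\infty\alpha_v\|_2\le C|v|/R .$$
Lemmas 1 and 2 therefore give, for $n=\infty$,
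$$\|d_n^-\gamma_v\|_2+\|d_n^-\gamma_v\|_{4/3}+\Big|\|S_n\gamma_v\|_2-\kappa|v|\Big|+|D_n\gamma_v-v|\le \frac{C|v|}{R}.\tag{6}$$

**Transplant.** Fix $R$. Using the gauges of (F1), regard $\gamma_v$ as an $\operatorname{ad}P$-valued form on $M$, extended by zero. On $\overline{B}_{2R}$ the metrics $g_n$ and connections $A_n$ converge smoothly. Since $F_I$ has no zeros, $F_n/|F_n|$ converges there too.

Each term on the left of (6) thus converges to its value at $n=\infty$. The convergence is uniform for $|v|=1$, because $\gamma_v$ is linear in $v$. After doubling $C$, inequality (6) holds for all $v$ and all $n\ge n(R)$.

**Correct.** Put
$$\eta_v=\gamma_v-Q_nd_n^-\gamma_v\in\ker d_n^- .$$
By Lemma 3 and (6), $\|d_n(\eta_v-\gamma_v)\|_2\le C|v|/R$. Now $d\Psi(\eta_v)=D_n\eta_v$, so (4) and (6) give
$$\Big|\|S_n\eta_v\|_2-\kappa|v|\Big|+|d\Psi(\eta_v)-v|\le \frac{C|v|}{R}\qquad(n\ge n(R)).\tag{7}$$

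**Conclude.** For large $R$, inequality (7) shows that the linear map $v\mapsto d\Psi(\eta_v)$ is an automorphism of $\mathbb R^5$. So every tangent vector at $\Psi(A_n)$ has the form $X=d\Psi(\eta_v)$. By (7) again,
$$(\Psi^{-1})^*\mathbf g(X,X)=\|S_n\eta_v\|_2^2=\kappa^2|v|^2\big(1+O(1/R)\big),$$
$$\mathbf g_{\rm hyp}(X,X)=\kappa^2|X|^2=\kappa^2|v|^2\big(1+O(1/R)\big).$$
Choose $R$ large in terms of $\varepsilon$, and then take $n\ge n(R)$. Inequality (2) then holds for every $X$ at $\Psi(A_n)$. This contradicts the choice of $A_n$ and proves (2).

Taking $\varepsilon=\frac12$ gives
$$\tfrac12\,\mathbf g_{\rm hyp}\le(\Psi^{-1})^*\mathbf g\le\tfrac32\,\mathbf g_{\rm hyp}\qquad\text{on }(0,\lambda_0]\times M.$$
So $\mathbf g$ is nondegenerate, and the two distance functions are equivalent. The function $\log\lambda$ is proper on $(0,\lambda_0]\times M$ and Lipschitz for $\mathbf g_{\rm hyp}$. Every Cauchy sequence therefore stays in a compact set and converges, so the collar is complete. ∎
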